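\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\sv}{\mathsf v}
\newcommand{\Nstar}{N^{(\star)}}
\newcommand{\Nsub}{N^{(\mathrm{sub})}}
\newcommand{\Nind}{N^{(\mathrm{ind})}}
\newcommand{\plim}{\stackrel{\PP}{\longrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Sharp subgraph counts in geometric scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

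\begin{abstract}
Geometric inhomogeneous random graphs combine power-law degrees, of exponent $\tau\in(2,3)$, with an underlying space. Michielan, Stegehuis and Walter found the expected number of copies of a fixed graph in this model up to a factor $n^{o(1)}$, in terms of a mixed-integer linear program. For every fixed graph, counted as a general or as an induced subgraph, we determine this expectation up to a factor $1+o(1)$, and we determine the order in probability of the count itself. The latter comes from a second optimization problem. It can be polynomially smaller than the mean, and it can contain iterated logarithms. For general subgraphs we reduce the mixed-integer program to a linear program over spanning trees. We then settle two conjectures of the same authors. Hamiltonian patterns on $k$ vertices change phase exactly at $k=2/(3-\tau)$. The conjectured list of four optimal weight exponents is correct for general subgraphs if and only if $\tau\le 8/3$, and it is incorrect for induced subgraphs for every $\tau$.
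\end{abstract}

\maketitle

\section{Introduction}

To decide whether a small pattern is over-represented in a network, one needs to know how often it occurs in a reasonable random model. Heavy-tailed degrees and clustering both change the answer by powers of the network size. The geometric inhomogeneous random graph (GIRG) of Bringmann, Keusch and Lengler \cite{BKL} has both features, which makes it a natural reference model.

Without geometry, van der Hofstad, van Leeuwaarden and Stegehuis \cite{HLS} obtained subgraph counts by optimizing over the degrees of the vertices involved. Janssen, van Leeuwaarden and Shneer \cite{JLS} computed the expected numbers of cliques and cycles, and found a logarithmic factor for even cycles. With geometry, precise results concern special families. These include cliques \cite{BFK,MS}, trees in hyperbolic graphs \cite{OY}, and stable limits for cliques and certain trees \cite{HO,HOT}.

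The closest work to ours is that of Michielan, Stegehuis and Walter \cite{MSW}, who treat an arbitrary graph $H$ by optimizing over weights and distances together. Their mixed-integer linear program (MILP) has a value $f_H^*$. They show that the expected count is $\Omega(n^{f_H^*})$, and that under a cutoff it is $O(n^{f_H^*+\delta})$ for every $\delta>0$ \cite[Theorem 2.7]{MSW}. For Hamiltonian patterns on $k$ vertices they prove a law of large numbers when $k<1+1/(3-\tau)$, and when $k>2/(3-\tau)$ is odd \cite[Theorem 2.9]{MSW}. They conjecture that the transition lies at $k=2/(3-\tau)$, and that uniquely determined optimal weight exponents take only four values \cite[Section 2.6]{MSW}. The method was extended to weak geometry in \cite{MS2}.

In this paper we remove the factor $n^\delta$ and obtain exact asymptotics of the mean for every $H$. We also find the order of the random count, with no assumption on the optimizers. Its exponent need not be $f_H^*$, because the mean can be carried by groups of nearby hubs that are absent from a typical graph. (Rare large marks are known to distort expected counts in related models; see \cite{DN}.) Finally, we rewrite the MILP for general subgraphs as a linear program and use this to decide both conjectures.

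We start from the exponents introduced in \cite{MSW} and borrow several classical ideas. Requiring every sub-pattern to be present, and bounding the variance through the rarest one, is the standard approach for the binomial random graph \cite[Chapter 3]{JLR}. Splitting an integral according to the ordering of its length scales goes back to Hepp \cite{Hepp}. From optimization we use Hoffman's error bound \cite{Hof} and the forest polytope \cite{Ed}.

\subsection{Notation}
We write $x^+=\max(x,0)$, and $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$. The constant $C$ may depend on $H$ and on the model, and may change between lines. We write $X_n=\Theta_\PP(a_n)$ if
\[
\lim_{C\to\infty}\liminf_{n\to\infty}\PP\big(C^{-1}\le X_n/a_n\le C\big)=1 .
\]
Distances are taken in the supremum norm. A \emph{net} of a set is a maximal $1$-separated subset of it. We put $L=L_1=\log n$ and $L_{j+1}=\log L_j$.

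\subsection{Model}
The vertices $v\in[n]$ have independent uniform positions $x_v$ in the torus $\R^d/\mathbb Z^d$ and independent weights $w_v\ge1$. The weights have mean $\mu$ and satisfy
\[
\PP(w_v>x)=(c_W+o(1))\,x^{-\sigma}\quad\text{as }x\to\infty,\qquad \sigma:=\tau-1\in(1,2).
\]
We put $h=1/\sigma$, so that the largest weight has order $n^h$. Given the weights and positions, $u$ and $v$ are joined independently with probability
\[
p_{uv}=1\wedge\Big(\frac{w_uw_v}{\mu\, r_{uv}}\Big)^{\gamma},\qquad r_{uv}:=n\|x_u-x_v\|^d,
\]
where $\gamma\in(1,\infty]$. For $\gamma=\infty$ they are joined exactly when $w_uw_v>\mu r_{uv}$.

\subsection{Subgraph counting}
Let $H=([k],\cE)$ be a fixed graph with $k\ge2$. A $k$-tuple $\bv$ of distinct vertices is a \emph{general copy} of $H$ if $v_iv_j$ is an edge for all $ij\in\cE$. It is an \emph{induced copy} if it spans no further edges. The numbers of such tuples are $\Nsub(H)$ and $\Nind(H)$. Unless stated otherwise, results hold for both $\star\in\{\mathrm{sub},\mathrm{ind}\}$, and ``copy'' refers to the chosen type.

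For induced copies we assume $\gamma<\infty$ throughout. When $\gamma=\infty$, the weights and positions must realize $H$ exactly, and we do not treat that problem.

The \emph{profile} of a tuple $\bv=(v_i)_{i\in S}$, where $S\subseteq[k]$, is
\[
\zeta(\bv)=\big((\log w_{v_i})_{i\in S},\ ((\log r_{v_iv_j})^+)_{\{i,j\}\subseteq S}\big).
\]
For $S=[k]$ it lies in $\R^D$, where $D=k+\binom k2$. We write $\pi_S$ for the projection of $\R^D$ onto the coordinates belonging to $S$.

\subsection{Organization of the paper}
Section \ref{sec:results} contains the statements and a discussion. Section \ref{sec:generic} proves the results that concern all graphs, and Section \ref{sec:specific} those that concern particular graphs.

\section{Results}\label{sec:results}

\subsection{Optimal subgraphs}
Following \cite{MSW}, consider tuples with $w_{v_i}\approx n^{\alpha_i}$ and $r_{v_iv_j}\approx n^{b_{ij}}$. In the notation of that paper, $b_{ij}=1+d\beta_{\{i,j\}}$. The \emph{feasible region} $\cF$ consists of the points $\xi=(\alpha,b)\in\R^D$ with
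\[
\alpha_i\ge0,\qquad 0\le b_{ij}\le1,\qquad b_{ij}\le\max(b_{il},b_{lj})
\]
that also satisfy
\begin{equation}\label{eq:extra}
\alpha_i+\alpha_j\le b_{ij}\ \ (ij\notin\cE)\quad\text{if }\star=\mathrm{ind},\qquad
\alpha_i+\alpha_j\ge b_{ij}\ \ (ij\in\cE)\quad\text{if }\gamma=\infty .
\end{equation}
For nonempty $S\subseteq[k]$, let $M_S(b)$ be the minimal $b$-weight of a spanning tree of the complete graph on $S$. On $\cF$ the relation $b_{ij}\le t$ is an equivalence relation. If it has $\nu_t(S)$ classes in $S$, then for any ordering $i_1,i_2,\dots$ of $S$,
\begin{equation}\label{eq:M}
M_S(b)=\int_0^1(\nu_t(S)-1)\,dt=\sum_{l\ge2}\min_{l'<l}b_{i_{l'}i_l}.
\end{equation}
The first equality is Kruskal's algorithm. The second holds because the $l$th minimum exceeds $t$ exactly when $i_l$ comes first in its class. Define
\begin{equation}\label{eq:f}
f_S(\xi)=1+M_S(b)-\sigma\sum_{i\in S}\alpha_i-\gamma\sum_{ij\in\cE:\ i,j\in S}(b_{ij}-\alpha_i-\alpha_j)^+,
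\end{equation}
where the last sum is omitted if $\gamma=\infty$. We write $f=f_{[k]}$ and $\rho=\min_{S\ne\emptyset}f_S$. These functions are Lipschitz and piecewise linear. The region $\cF$ is closed under multiplication by $t\in[0,1]$, and
\begin{equation}\label{eq:scale}
f_S(t\xi)=1-t+tf_S(\xi).
\end{equation}

We consider two optimization problems:
\begin{align}
f_H^*&=\max\{f(\xi):\ \xi\in\cF,\ \alpha_i\le h\text{ for all }i\},\label{eq:P1}\\
g_H&=\max\{f(\xi):\ \xi\in\cF,\ f_S(\xi)\ge0\text{ for all }S\neq\emptyset\}.\label{eq:P2}
\end{align}
By \eqref{eq:M}, problem \eqref{eq:P1} is that of \cite{MSW}. Its set of solutions $\cO$ is a finite union of polytopes, and we put $m_H=\dim\cO$. Problem \eqref{eq:P2} asks that every part of the configuration is present. Since $f_{\{i\}}=1-\sigma\alpha_i$, we have $g_H\le f_H^*$.

\subsection{Total subgraph counts}
Our first theorem sharpens \cite[Theorem 2.7]{MSW}.

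\begin{theorem}\label{thm:mean}
For every $H$ and $K>0$ there is a constant $C_K\in(0,\infty)$ such that
\[
\EE\big[\Nstar(H)\bigm|\max\nolimits_v w_v\le Kn^{h}\big]=(C_K+o(1))\,n^{f_H^*}(\log n)^{m_H}.
\]
The same holds for the unconditional expectation, if $f_H^*$ and $m_H$ are computed without the constraints $\alpha_i\le h$.
\end{theorem}

The cutoff in \cite{MSW} also bounds all distances from below by a multiple of $n^{-1/d}$. We omit that condition, since closer pairs exist with high probability. The next theorem describes the count itself.

\begin{theorem}\label{thm:order}
For every $H$ there are an integer $J$ and real numbers $\kappa_1,\dots,\kappa_J$ such that
\[
\Nstar(H)=\Theta_\PP\big(n^{g_H}L_1^{\kappa_1}L_2^{\kappa_2}\cdots L_J^{\kappa_J}\big).
\]
If \eqref{eq:P2} has a unique solution $\xi^*$, then all $\kappa_j$ vanish, and the profile of a uniformly chosen copy is $\xi^*\log n+O_\PP(1)$.
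\end{theorem}

The exponents $\kappa_j$ are produced by a finite recursion of linear programs, given in Lemma \ref{lem:fixed}. Theorem \ref{thm:loglog} below shows that $g_H<f_H^*$ and $\kappa_2\ne0$ both occur. When the new constraints are slack, there is a law of large numbers. We use the convention $\dim\emptyset=-1$.

\begin{theorem}\label{thm:lln}
Suppose that $\cO\cap\{\rho>0\}$ has dimension $m_H$ and that $\cO\cap\{\rho=0\}$ has smaller dimension. Then there is $I\in(0,\infty)$ such that
\[
\frac{\Nstar(H)}{n^{f_H^*}(\log n)^{m_H}}\plim I .
\]
The hypothesis holds whenever $f_H^*=1$.
\end{theorem}

\subsection{Linear programming reformulation}
For general subgraphs the distances can be eliminated from \eqref{eq:P1}. Let $H$ be connected, and define
\[
\Phi(\alpha)=1+\min_T\sum_{ij\in T}\min(1,\alpha_i+\alpha_j)-\sigma\sum_i\alpha_i,\qquad
b^\alpha_{ij}=\min_{\text{paths }i\to j}\ \max_{lm\in\text{path}}\ \min(1,\alpha_l+\alpha_m),
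\]
where the spanning trees $T$ and the paths are taken in $H$. The function $\Phi$ is concave. Let $\cY\subset\R^\cE$ be the convex hull of the indicator vectors of the forests of $H$, and put $\deg_y(i)=\sum_{e\ni i}y_e$.

\begin{theorem}\label{thm:lp}
For connected $H$ and $\star=\mathrm{sub}$,
\[
f_H^*=\max_{\alpha\in[0,h]^k}\Phi(\alpha)=\min_{y\in\cY}\Big\{k-\sum_{e}y_e+h\sum_i(\deg_y(i)-\sigma)^+\Big\},
\]
and $\cO$ consists of the points $(\alpha,b^\alpha)$ with $\alpha$ a maximizer of $\Phi$. For rational $\tau$, the value $f_H^*$ can be computed in polynomial time.
\end{theorem}

This contains the observation of \cite{MSW} that $\gamma$ plays no role in \eqref{eq:P1} for general subgraphs. They conjecture that, for $k\ne2/(3-\tau)$, uniquely determined optimal values of $\alpha_i$ belong to
\[
\mathcal A=\{0,\ 1-h,\ \tfrac12,\ h\}=\Big\{0,\ \frac{\tau-2}{\tau-1},\ \frac12,\ \frac1{\tau-1}\Big\},
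\]
both for general and for induced subgraphs. We find the exact range in which this is true.

\begin{theorem}\label{thm:alpha}\leavevmode
\begin{enumerate}
\item[(i)] Let $\tau\le 8/3$ and $\star=\mathrm{sub}$. For every connected $H$, problem \eqref{eq:P1} has a solution with $\alpha\in\mathcal A^k$.
\item[(ii)] Let $\tau>8/3$ and $\star=\mathrm{sub}$. For every $k\ge8$ there is a connected graph on $k$ vertices for which \eqref{eq:P1} has a unique solution, and in it some $\alpha_i$ equals $h/2\notin\mathcal A$.
\item[(iii)] Let $\tau\in(2,3)$ and $\star=\mathrm{ind}$. For every $k\ge30$ there is a connected graph on $k$ vertices for which \eqref{eq:P1} has a unique solution, and in it some $\alpha_i$ equals $3/4-h/2\notin\mathcal A$.
\end{enumerate}
\end{theorem}

\subsection{Results on particular subgraph classes}
We first characterize the graphs with linearly many copies, that is, the geometric phase of \cite{MSW}. Let $\Delta(H)$ be the minimum of $\max_i\deg_y(i)$ over all convex combinations $y$ of spanning trees of $H$. This is the usual relaxation of the minimum-degree spanning tree problem; see \cite{Go}.

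\begin{corollary}\label{cor:phase}
Let $H$ be connected and $\star=\mathrm{sub}$. If $\tau\ge1+\Delta(H)$, then $\Nsub(H)/(n(\log n)^{m_H})$ converges in probability to a positive constant, and $m_H=0$ exactly when $\tau>1+\Delta(H)$. If $\tau<1+\Delta(H)$, then $g_H>1$.
\end{corollary}

Now let $H$ contain a Hamiltonian cycle. For general copies, put $\iota=1$ if $H$ has an independent set of size $k/2$. For induced copies, put $\iota=1$ if $H$ has such a set whose complement is a clique. In all other cases, and in particular for odd $k$, put $\iota=0$.

\begin{theorem}\label{thm:ham}
Let $H$ be a Hamiltonian graph on $k\ge3$ vertices. Then $\Nstar(H)/a_n\plim I$ for some $I\in(0,\infty)$, where
\[
a_n=\begin{cases}
n & \text{if }k<2/(3-\tau),\\
n(\log n)^{1+\iota} & \text{if }k=2/(3-\tau),\\
n^{k(3-\tau)/2}(\log n)^{\iota} & \text{if }k>2/(3-\tau).
\end{cases}
\]
\end{theorem}

This proves the conjectured location of the transition. It also covers the critical case and patterns of even size. Our last result shows that the form of Theorem \ref{thm:order} is needed already for a small graph, on a whole interval of values of $\tau$.

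\begin{theorem}\label{thm:loglog}
Let $H$ consist of two disjoint $4$-cycles joined by one edge, and let $5/2<\tau<(3+\sqrt5)/2$. Then
\[
\Nsub(H)=\Theta_\PP\Big(n^{2(2\tau-3)(3-\tau)}\,(\log n\,\log\log n)^{2\tau-4}\Big),
\]
whereas $f_H^*\ge 2(2\tau-3)(3-\tau)+(2\tau-5)^2$.
\end{theorem}

\subsection{Discussion}

\subsubsection*{Predominant subgraphs}
It is pointed out in \cite{MSW} that a unique optimizer need not describe most copies. By Theorem \ref{thm:order} it does, provided that one optimizes \eqref{eq:P2}. If \eqref{eq:P1} has a unique solution $\xi^*$, the two problems have the same value exactly when $\rho(\xi^*)\ge0$.

\subsubsection*{What remains open}
Outside the hypothesis of Theorem \ref{thm:lln} we obtain the order of the count, but not a limit law. We also do not know whether $g_H$, or $f_H^*$ for induced subgraphs, can be computed in polynomial time.

\section{Proofs for generic subgraphs}\label{sec:generic}

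We work on the logarithmic scale. For $z=(u,s)\in\R^D$ put $\ell_S(z)=Lf_S(z/L)$, $\ell=\ell_{[k]}$ and $\ell_\emptyset=0$. The function $\ell_S$ depends only on $\pi_Sz$, and its Lipschitz constant does not depend on $n$. A tuple $\bv$ indexed by $S$ is \emph{$R$-close} to $z$ if $\|\zeta(\bv)-\pi_Sz\|\le R$.

We use two facts from convex geometry.
\begin{itemize}
\item \emph{Hoffman's bound} \cite{Hof}. For every matrix $\mathsf A$ there is $C$ with $\dist(z,\{x:\mathsf Ax\le p\})\le C\|(\mathsf Az-p)^+\|$ for all $z$, and for all $p$ such that this polyhedron is nonempty.
\item \emph{The Rogers--Shephard inequality} \cite{RS}. For a convex body $\mathcal K\subset\R^D$ and a coordinate projection $\pi$, the volume of $\pi\mathcal K$ times the largest volume of a fibre of $\pi$ in $\mathcal K$ is at most $2^D\operatorname{vol}(\mathcal K)$.
\end{itemize}

\subsection{Copies with a prescribed profile}
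The first lemma is a uniform and conditional version of \cite[Lemma 2.1]{MSW}. We generate the edges from independent uniform variables, one for each pair. The \emph{marks} of a set of vertices are its weights, its positions and the uniform variables of its pairs.

\begin{lemma}\label{lem:box}
There are constants $R$ and $A_0$ with the following properties.
\begin{enumerate}
\item[(a)] Every copy of $H$ is $R$-close to some $z\in L\cF$.
\item[(b)] Let $z\in L\cF$, $S\subseteq S'\subseteq[k]$ and $R'>0$. Given the marks of a tuple indexed by $S$, the expected number of its extensions to a general copy of $H[S']$ that is $R'$-close to $z$ is at most $C(R')e^{\ell_{S'}(z)-\ell_S(z)}$.
\item[(c)] If $z\in(L-A_0)\cF$, the expected number of copies of $H$ that are $R$-close to $z$ is at least $C^{-1}e^{\ell(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $w_i$ for $w_{v_i}$, and similarly for the other variables.

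(a) Let $s_{ij}$ be the minimum, over all paths from $i$ to $j$ in the complete graph on $[k]$, of the largest value of $(\log r)^+$ on the path. Then $s$ is an ultrametric with values in $[0,L]$. By the triangle inequality, $0\le(\log r_{ij})^+-s_{ij}\le d\log k$.

In an induced copy, every non-edge satisfies $w_iw_j<\mu r_{ij}$, and we take $u_i=(\log w_i-C)^+$. If $\gamma=\infty$, every edge satisfies $w_iw_j>\mu r_{ij}$, and we take $u_i=\log w_i+C$. In both cases $(u,s)/L$ satisfies \eqref{eq:extra} when $C$ is large. In the remaining case take $u_i=\log w_i$.

(b) Add the vertices $j\in S'\setminus S$ one at a time, with at most $n$ choices for each. The weight is in the required range with probability at most $Ce^{-\sigma u_j}$. If there is an earlier vertex, the position is in the required range with probability at most $Ce^{s_{ij}}/n$, where $i$ minimizes $s_{ij}$ among the earlier vertices. For $\gamma<\infty$, each new edge $ij$ is then present with probability at most $Ce^{-\gamma(s_{ij}-u_i-u_j)^+}$. Multiply these bounds and use \eqref{eq:M}.

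(c) Relabel so that the balls of the ultrametric $s$ are intervals of $[k]$. Then $s_{ij}=\max_{i\le l<j}s_{l,l+1}$ for $i<j$, and $M_{[k]}(s)=\sum_l s_{l,l+1}$. For a constant $\delta>0$, require
\[
\log w_i\in[u_i,u_i+C],\qquad x_{l+1}-x_l\in(\delta e^{s_{l,l+1}}/n)^{1/d}\big([1,2]\times[-1,1]^{d-1}\big).
\]
If $A_0$ is large in terms of $\delta$, these displacements do not wrap around the torus, and so $\delta e^{s_{ij}}\le r_{ij}\le(2k)^d\delta e^{s_{ij}}$.

For $\gamma=\infty$, choose $\delta$ so small that all edges of $H$ are present. For $\gamma<\infty$, choose $\delta$ so large that, in the induced case, $p_{ij}\le1/2$ on all non-edges. Both choices are possible by \eqref{eq:extra}. For $\gamma<\infty$ the edges have $p_{ij}\ge C^{-1}e^{-\gamma(s_{ij}-u_i-u_j)^+}$. Multiplying the probabilities proves the claim.
\end{proof}

\begin{lemma}\label{lem:var}
Let $Z\subset L\cF$ be finite. Let $X=\sum_{\bv}Y(\bv)$, where $Y(\bv)\ge0$ is a fixed function of the marks of $\bv$. Suppose that $Y(\bv)$ vanishes unless $\bv$ is a copy of $H$, and is at most the number of $z\in Z$ to which $\bv$ is $R'$-close. Then
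\[
\Var X\le C(R')\,\EE X\cdot\max_{S\ne\emptyset}\ \sup_{\zeta}\sum_{z\in Z:\ \|\pi_Sz-\zeta\|\le R'}e^{\ell(z)-\ell_S(z)}.
\]
\end{lemma}

\begin{proof}
Call the maximum $B$. Let $Y_S$ be the conditional expectation of $Y(\bv)$ given the marks of $(v_i)_{i\in S}$. By Lemma \ref{lem:box}(b), $Y_S\le CBn^{|S|-k}$.

Disjoint tuples are independent. Suppose that $\bv$ and $\bv'$ share $j\ge1$ vertices, which occupy the places $S$ in $\bv$ and $S'$ in $\bv'$. Given the shared marks, $Y(\bv)$ and $Y(\bv')$ are independent. Hence
\[
\EE[Y(\bv)Y(\bv')]\le\tfrac12\big(\EE Y_S^2+\EE Y_{S'}^2\big)\le CBn^{j-k}\,\EE Y(\bv).
\]
There are $O(n^{2k-j})$ such pairs, and $\EE X\asymp n^k\EE Y(\bv)$.
\end{proof}

\subsection{The expected count}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $N_K$ count the copies whose weights are all at most $Kn^h$. The conditional expectation in the theorem equals $\EE N_K/\PP(w_1\le Kn^h)^k=(1+o(1))\EE N_K$. Let $\Lambda_n$ be the intensity measure of the points $\zeta(\bv)/L$ over these copies, divided by $n^{f_H^*}L^{m_H}$. We prove the following stronger statement.
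\begin{quote}
$(*)$ The measures $\Lambda_n$ converge weakly to a finite measure $\Lambda$ on $\cO$. It is absolutely continuous with respect to $m_H$-dimensional Hausdorff measure, and it charges every $m_H$-dimensional polytope contained in $\cO$.
\end{quote}

\emph{Sectors.} Almost surely the complete graph on $k$ positions has distinct edge lengths, and hence a unique minimal spanning tree. List its edges $e_1,\dots,e_{k-1}$ by increasing length. A \emph{sector} is the set of configurations with a given list. We fix one sector. If $e(ij)$ is the longest edge on the tree path from $i$ to $j$, then $r_{e(ij)}\le r_{ij}\le k^dr_{e(ij)}$.

Write the displacement along a tree edge $e$ as $(e^{s_e}/n)^{1/d}\theta_e$ with $\|\theta_e\|=1$. The uniform law becomes $2^dn^{-1}e^{s_e}\,ds_e\,d\theta_e$ on $\{e^{s_e}\le 2^{-d}n\}$, where $d\theta_e$ is a fixed probability measure. Using the quantile function, write $w_i=\varphi(e^{u_i})$ with $u_i$ exponential of rate $\sigma$. Then $\varphi(x)\asymp x$, and $\varphi(x)/x$ converges as $x\to\infty$.

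Let $\psi$ be bounded and continuous. Up to a convergent factor, the contribution of the sector to the expectation of $\sum_{\bv}\psi(\zeta(\bv)/L)$ is $\iint G_n(z,\theta)\,dz\,d\theta$. Here $z=(u,(s_e)_e)\in\R^{2k-1}$ and
\[
G_n=n\,e^{\sum_es_e-\sigma\sum_iu_i}\ \psi(\zeta/L)\ \mathbf 1\ \prod_{ij\in\cE}p_{ij}\prod_{ij\notin\cE}(1-p_{ij}).
\]
The indicator $\mathbf 1$ expresses the ranges of the variables, the sector and the cutoff. The last product is present only for induced copies.

\emph{Domination.} Let $\hat\cF\subset\R^{2k-1}$ be the polyhedron given by $0\le\alpha_i\le h$, $b_{e_1}\le\dots\le b_{e_{k-1}}\le1$ and \eqref{eq:extra}, where we set $b_{ij}=b_{e(ij)}$. On it $M_{[k]}(b)=\sum_eb_e$, so $f$ is concave. Raising the negative $b_e$ to $0$ preserves the constraints and increases $f$. Hence the maximizers of $f$ on $\hat\cF$ form a polytope $\hat\cO$, which we may view as a subset of $\cF$. Let $\hat m$ be its dimension and $\hat f\le f_H^*$ the maximal value. If $\hat f=f_H^*$, then $\hat\cO\subseteq\cO$.

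Where $G_n\ne0$, the point $z$ satisfies the inequalities defining $L\hat\cF$ up to $O(1)$, and $|G_n|\le Ce^{Lf(z/L)}$. Hoffman's bound, applied to $L\hat\cF$ and then to $L\hat\cO$, gives
\begin{equation}\label{eq:dom}
|G_n(z,\theta)|\le Cn^{\hat f}\exp\big(-C^{-1}\dist(z,L\hat\cO)\big).
\end{equation}
Let $\Sigma$ be the set of $t\in\R^{2k-1}$ whose component parallel to $\hat\cO$ lies in a fixed $\hat m$-dimensional unit cube. By translation invariance,
\[
\int G_n(z,\theta)\,dz=L^{\hat m}\int_{\operatorname{aff}\hat\cO}\int_\Sigma G_n(L\xi+t,\theta)\,dt\,d\xi .
\]
By \eqref{eq:dom}, $n^{-\hat f}|G_n(L\xi+t,\theta)|\le C\exp(-C^{-1}(\dist(\xi,\hat\cO)+\|t\|))$ on this domain. The left side tends to $0$ when $\xi\notin\hat\cO$.

\emph{Pointwise convergence.} Fix $\xi\in\hat\cO$, $t$ and $\theta$. Each coordinate of a lift of $x_i-x_j$ is a finite linear combination of powers of $n$ with fixed coefficients. Any two such combinations are eventually ordered. Thus the indicator of the ranges and of the sector is eventually constant, and each $\|x_i-x_j\|$ is eventually such a combination.

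If that indicator is eventually $1$, then $r_{ij}\asymp n^{b_{ij}}$, so $r_{ij}/n^{b_{ij}}$ has a positive limit. So does $w_i/n^{\alpha_i}$, and $\zeta/L\to\xi$. For $\gamma<\infty$, it follows that $1-p_{ij}$ and $n^{\gamma(b_{ij}-\alpha_i-\alpha_j)^+}p_{ij}$ converge. The indicator of the cutoff, and for $\gamma=\infty$ those of the edges, converge unless a limiting ratio equals its threshold. This happens only for a null set of $(t,\theta)$.

So $n^{-\hat f}G_n(L\xi+t,\theta)$ converges almost everywhere, to $\psi(\xi)$ times a function not depending on $\psi$. Dominated convergence and a sum over the sectors prove $(*)$, except for positivity. Only sectors with $\hat f=f_H^*$ and $\hat m=m_H$ contribute to the limit.

\emph{Positivity.} Let $Q\subseteq\cO$ be a polytope of dimension $m_H$, and let $A$ be a large constant. A net of $(L-A)Q$ has $\asymp L^{m_H}$ points, and on it $\ell=f_H^*L+O(1)$ by \eqref{eq:scale}. Copies that are $R$-close to these points satisfy the cutoff if $A$ is large. Each copy is $R$-close to $O(1)$ of the points. By Lemma \ref{lem:box}(c), there is $C$ such that every closed neighbourhood of $Q$ has $\Lambda_n$-measure at least $C^{-1}$ for large $n$. Hence $\Lambda(Q)\ge C^{-1}$.

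For the unconditional expectation, delete the cutoff and the constraints $\alpha_i\le h$ throughout. The optimal sets remain bounded because $f\le k-\sigma\sum_i\alpha_i$.
\end{proof}

\subsection{The order in probability}
Fix a weak total order of the variables $b_{ij}$, and a weak sign for each form $b_{ij}-\alpha_i-\alpha_j$ with $ij\in\cE$. The points of $\cF$ compatible with these choices form a \emph{cell}. The finitely many cells cover $\cF$. Each is a polyhedron that contains $0$ and on which every $f_S$ is affine.

Fix a cell $P$. For $\bc=(c_S)_{S\ne\emptyset}\ge0$, let $\ell^*(\bc)$ be the value, and $F(\bc)$ the polytope of solutions, of the linear program
\begin{equation}\label{eq:LPc}
\max\{\ell(z):\ z\in LP,\ \ell_S(z)\ge-c_S\text{ for all }S\neq\emptyset\}.
\end{equation}
Its matrix does not depend on $n$. By Hoffman's bound, $\ell^*(\bc)$ is Lipschitz in $\bc$. By a second application, so is $F(\bc)$ in the Hausdorff distance. We have $\ell^*(0)=g_PL$ for a constant $g_P$, and $g_H=\max_Pg_P$.

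For a bounded set $F$, let $\sv_S(F)$ be the volume of the $1$-neighbourhood of $\pi_SF$. It is comparable to the size of a net of $\pi_SF$. Replacing $F$ by its $t$-neighbourhood multiplies it by at most $C(1+t)^D$.

Suppose that the part $S$ of an optimal configuration can have $\sv_S$ different profiles. Then one of them will occur even when each has expected count only $1/\sv_S$. So the slack $c_S$ should equal $\log\sv_S$, and the next lemma solves this equation.

\begin{lemma}\label{lem:fixed}
There is $\bc\ge0$ such that each $e^{c_S}$ is a fixed monomial in $L_1,L_2,\dots$ and
\[
\sv_S(F(\bc))\asymp e^{c_S}\qquad\text{for all }S\ne\emptyset .
\]
For large $n$, the number $a_P:=\exp(\ell^*(\bc)+c_{[k]})$ equals $n^{g_P}$ times a fixed finite product of real powers of $L_1,L_2,\dots$. If $F(0)$ is a point, one can take $\bc=0$.
\end{lemma}

\begin{proof}
Suppose that $\bc$ is a fixed linear combination of $L_2,\dots,L_{j+1}$. Each basic solution of \eqref{eq:LPc} is then a linear combination of $L_1,\dots,L_{j+1}$ with fixed vector coefficients. Since $L_1\gg L_2\gg\cdots$, the set of feasible optimal bases is the same for all large $n$. So $\ell^*(\bc)$ is a fixed linear combination of $L_1,\dots,L_{j+1}$, and $F(\bc)$ is the convex hull of finitely many such combinations.

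Now $\sv_S(F(\bc))$ is comparable to the volume of the zonotope generated by the unit vectors and the differences of the projected vertices. This volume is a sum of absolute values of determinants, each a polynomial of degree at most $D$ in $L_1,\dots,L_{j+1}$. A nonzero polynomial in these quantities is asymptotic to its lexicographically leading term. Hence $\sv_S(F(\bc))$ is comparable to a monomial of degree at most $D$ in $L_1,\dots,L_{j+1}$.

Start with $\bc^{(0)}=0$. Let $c_S^{(j+1)}$ be the logarithm of the monomial comparable to $\sv_S(F(\bc^{(j)}))$. We claim that
\[
c_S^{(j+1)}=c_S^{(j)}+m_{S,j+1}L_{j+2}\qquad\text{with integers }m_{S,j+1}\ge0 .
\]
This is clear for $j=0$. For $j\ge1$, induction gives $\|\bc^{(j)}-\bc^{(j-1)}\|=O(L_{j+1})$. So $\sv_S(F(\bc^{(j)}))$ and $\sv_S(F(\bc^{(j-1)}))$ differ by a factor of at most $L_{j+1}^{O(1)}$. Their monomials therefore have the same exponents of $L_1,\dots,L_j$, which proves the claim.

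Since $\sum_jm_{S,j}\le D$ for each $S$, there is $j\le2^kD$ with $\bc^{(j+1)}=\bc^{(j)}$. Take $\bc=\bc^{(j)}$. The coefficient of $L_1$ in $\ell^*(\bc)$ is $g_P$, by the Lipschitz property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We show that $\Nstar(H)=\Theta_\PP(\max_Pa_P)$. Fix a cell $P$, take $\bc$ from Lemma \ref{lem:fixed}, and write $F=F(\bc)$ and $\ell^*=\ell^*(\bc)$. Let $A$ be a large integer. No constant $C$ below depends on $A$.

\textbf{Upper bound.} By Lemma \ref{lem:box}(a), it suffices to bound the number of copies that are $R$-close to a point of $LP$. For $z\in LP$ put
\[
t(z)=\max\Big\{0,\ \ell^*-\ell(z),\ \max_{S\neq\emptyset}\big(-c_S-\ell_S(z)\big)\Big\}.
\]
Hoffman's bound gives $\dist(z,F)\le Ct(z)$. For an integer $t\ge0$, let $Z_t=\{z\in LP:t\le t(z)<t+1\}$. A net of any subset of $\pi_SZ_t$ thus has at most $C(1+t)^De^{c_S}$ points.

For $t\ge A$, every $z\in Z_t$ satisfies $\ell_S(z)\le-c_S-t$ for some $S$, or else $\ell(z)\le\ell^*-t$. Apply Lemma \ref{lem:box}(b), starting from the empty tuple, at the points of a net. For a given $S$, the expected number of general copies of $H[S]$ that are $R$-close to a point of the first kind is at most $C(1+t)^De^{-t}$. The expected number of copies of $H$ that are $R$-close to a point of the second kind is at most $C(1+t)^De^{-t}a_P$.

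Sum over $t\ge A$ and use Markov's inequality. With probability at least $1-Ce^{-A/4}$, no copy is $R$-close to a point of the first kind, and
\begin{equation}\label{eq:far}
\#\{\text{copies $R$-close to some }z\in LP\text{ with }t(z)\ge A\}\le e^{-A/4}a_P .
\end{equation}
On $Z_t$ with $t<A$ we have $\ell\le\ell^*+CA$. So the remaining copies have expected number at most $e^{CA}a_P$. This proves $\Nstar(H)=O_\PP(\max_Pa_P)$.

\textbf{Lower bound.} Put $F'=(1-A/L)F\subseteq(L-A)\cF$. By \eqref{eq:scale}, on $F'$ the function $\ell$ has a constant value $\ell'\ge\ell^*-CA$, and $\ell_S\ge A-c_S$. For large $n$ we also have $\sv_S(F')\asymp e^{c_S}$, with constants not depending on $A$.

Let $Z$ be a net of $F'$, so that $|Z|\asymp e^{c_{[k]}}$. Let $X$ count the pairs $(\bv,z)$ in which $z\in Z$ and $\bv$ is a copy $R$-close to $z$. Then $X\le C\Nstar(H)$, and Lemma \ref{lem:box}(c) gives
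\[
\EE X\ge C^{-1}|Z|e^{\ell'}\ge e^{-CA}a_P .
\]
Apply the Rogers--Shephard inequality to the $1$-neighbourhood of $F'$. The fibres of $\pi_S$ in this body have volume at most $C|Z|e^{-c_S}$. The body contains disjoint unit cubes centred at the points of $Z$. Hence, for any $\zeta$, at most $C|Z|e^{-c_S}$ points $z\in Z$ satisfy $\|\pi_Sz-\zeta\|\le R$. Lemma \ref{lem:var} now yields
\[
\Var X\le C\,\EE X\cdot\max_{S\neq\emptyset}|Z|e^{-c_S}e^{\ell'-A+c_S}\le Ce^{-A}(\EE X)^2 .
\]
By Chebyshev's inequality, $\Nstar(H)\ge e^{-CA}a_P$ with probability at least $1-Ce^{-A}$.

\textbf{Unique solution.} Suppose that \eqref{eq:P2} has the unique solution $\xi^*$. Cells with $g_P=g_H$ have $\bc=0$, $F=\{L\xi^*\}$ and $a_P=n^{g_H}$. All other cells have $a_P=o(n^{g_H})$. In a cell of the former type, points with $t(z)<A$ lie within $CA$ of $L\xi^*$. The statement about profiles follows from \eqref{eq:far} and the lower bound $\Nstar(H)=\Theta_\PP(n^{g_H})$.
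\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Put $a_n=n^{f_H^*}L^{m_H}$ and fix $K$. By $(*)$ and the hypothesis, $\Lambda(\rho=0)=0$ and $I_K:=\Lambda(\rho>0)>0$. Choose $\eta>0$ with $\Lambda(\rho=\eta)=0$. Write $N_K=X_1+X_2+X_3$, according to whether $\rho(\zeta(\bv)/L)$ lies in $[\eta,\infty)$, $(-\eta,\eta)$ or $(-\infty,-\eta]$.

Each copy counted by $N_K$ is $(R+1)$-close to a point of a fixed net of $\{z\in L\cF:u_i\le hL+C\text{ for all }i\}$. This net has $O(L^D)$ points. On it $\ell\le f_H^*L+O(1)$, as one sees by shrinking $z$ by a factor $1-O(1/L)$.

For $X_1$ we only need net points with $\min_S\ell_S\ge\eta L-O(1)$. Lemma \ref{lem:var} gives $\Var X_1\le CL^Dn^{f_H^*-\eta}\,\EE X_1$, and so $X_1/a_n\plim\Lambda(\rho\ge\eta)$. Next, $\limsup_n\EE X_2/a_n\le\Lambda(|\rho|\le\eta)$. Finally, if $X_3>0$, then some general copy of some $H[S]$ is $(R+1)$-close to a net point with $\ell_S\le-\eta L+O(1)$. By Lemma \ref{lem:box}(b) this has probability $O(L^Dn^{-\eta})$.

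Letting $\eta\to0$ gives $N_K/a_n\plim I_K$. We have $\Nstar(H)=N_K$ when $\max_vw_v\le Kn^h$, an event whose probability tends to $\exp(-c_WK^{-\sigma})>0$. So $I_K$ does not depend on $K$, and letting $K\to\infty$ proves the convergence.

Now suppose that $f_H^*=1$. By \eqref{eq:scale}, $t\cO\subseteq\cO$ for $t\in[0,1]$, and $\rho(t\xi)=1-t+t\rho(\xi)$. For small $t>0$, the set $t\cO$ has dimension $m_H$ and lies in $\{\rho>0\}$. The map $(t,\xi)\mapsto t\xi$ sends $(0,1]\times(\cO\cap\{\rho=0\})$ into $\cO$. It is injective, because $t=1-\rho(t\xi)$. Hence $\cO\cap\{\rho=0\}$ has dimension less than $m_H$.
\end{proof}

\subsection{The linear program}
Given $\alpha$, the \emph{level} of an edge $e=ij$ of $H$ is $a_e=\alpha_i+\alpha_j$.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $(\alpha,b)\in\cF$, and let $T$ be a spanning tree of $H$. Since $b\le1$,
\[
M_{[k]}(b)\le\sum_{e\in T}b_e\le\sum_{e\in T}\min(1,a_e)+\sum_{e\in\cE}(b_e-a_e)^+ .
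\]
As $\gamma>1$, it follows that
\begin{equation}\label{eq:fPhi}
f(\alpha,b)\le\Phi(\alpha).
\end{equation}
Equality forces $b_e\le a_e$ on all edges, and hence $b\le b^\alpha$ by the ultrametric inequality.

For $t<1$, the classes of the relation $b^\alpha_{ij}\le t$ are the components formed by the edges of level at most $t$. So \eqref{eq:M} and Kruskal's algorithm give $f(\alpha,b^\alpha)=\Phi(\alpha)$. By \eqref{eq:M}, $M_{[k]}$ is strictly increasing on ultrametrics. Thus equality holds in \eqref{eq:fPhi} only for $b=b^\alpha$.

Every forest extends to a spanning tree. Therefore $\Phi(\alpha)=\min_{y\in\cY}\Gamma(\alpha,y)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha,y)=k-\sigma\sum_i\alpha_i+\sum_ey_e(a_e-1)=k-\sum_ey_e+\sum_i\alpha_i(\deg_y(i)-\sigma).
\end{equation}
The minimax theorem gives the second formula for $f_H^*$.

Maximizing $\Phi$ is a linear program in $k+1$ variables with one constraint for each forest. A violated constraint can be found by the greedy algorithm \cite{Ed}. So the ellipsoid method \cite{GLS} solves the program in polynomial time.
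\end{proof}

We call $y\in\cY$ \emph{$\alpha$-optimal} if it minimizes $\Gamma(\alpha,\cdot)$, that is, if it is a convex combination of $\alpha$-optimal forests. Let $E_{\le t}$ and $E_{<t}$ be the spanning subgraphs of $H$ formed by the edges of level at most $t$ and less than $t$. By Kruskal's algorithm, a forest is $\alpha$-optimal exactly when it has no edge of level above $1$ and contains a maximal forest of $E_{\le t}$ for every $t<1$.

\subsection{The four values of $\alpha$}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(i)]
Assume first that $\sigma<5/3$. Let $\alpha$ be an extreme point of the set of maximizers of $\Phi$, and choose $y$ so that $(\alpha,y)$ is a saddle point of $\Gamma$. Then $y$ is $\alpha$-optimal. Call $i$ a \emph{hub} if $\alpha_i=h$. By \eqref{eq:Gamma}, every non-hub has $\deg_y(i)\le\sigma$.

Fix a level $t<1$. The components of $E_{<t}$ are called \emph{blocks}, and the edges of level $t$ between distinct blocks are called \emph{links}. The \emph{label} of a link $ij$ is the multiset $\{\alpha_i,\alpha_j\}$. Two links with a common end have the same label.

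Each optimal forest spans each block. Averaging over the forests in $y$ gives two bounds.
\begin{itemize}
\item The links at a non-hub have total $y$-mass at most $\sigma$. The bound improves to $\sigma-1$ if its block has at least two vertices.
\item The links at a block $B$ without hubs have total mass at most $\sigma|B|-2(|B|-1)$.
\end{itemize}
The same count shows that a component of $E_{\le t}$ without hubs has at most $2/(2-\sigma)<6$ vertices.

\smallskip
\emph{Claim. In the multigraph obtained by contracting the blocks, all links of any cycle have the same label.}

\smallskip
\emph{Components of $E_{\le t}$ without a hub.} Suppose that the labels along a cycle are not constant. Then they change at two or more blocks. The cycle enters and leaves each of these blocks through different vertices. As there are at most five vertices, the cycle has length $2$, or it has length $3$ and block sizes $2,2,1$.

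Consider length $2$. Both blocks have two or three vertices. They are cliques in $E_{<t}$, since the middle vertex of a block that is a path would have $\deg_y\ge2$. Summing within the blocks, the values of $\alpha$ at the four ends add up to less than $2t$. Summing along the links, they add up to $2t$. This is a contradiction.

Consider length $3$. Name the blocks $\{1,2\}$, $\{3,4\}$, $\{5\}$ and the links $23$, $45$, $51$. The label of $23$ differs from the common label of $45$ and $51$. None of $13$, $24$, $25$, $35$ is a link, since each would force these labels to agree. Nor is $14$, by the case of length $2$. So every optimal forest contains two of the three links, and their total mass is $2$. But each of them has mass at most $\sigma-1<2/3$. This is again a contradiction.

\smallskip
\emph{Components of $E_{\le t}$ with a hub.} We prove two statements by induction on the level $t$: every link in such a component has a hub as an end, and every non-hub in it has $\alpha_i\le t-h$. The first statement gives the Claim, since all labels then equal $\{h,t-h\}$.

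By induction, a non-hub in a block with a hub has $\alpha_i<t-h$, so it is not an end of a link. Call a link \emph{light} if neither end is a hub. Light links thus join blocks without hubs. An end of a light link has $\alpha_i>t-h$, so it has no link to a hub.

Let $\mathcal B$ be a connected component of the graph formed by the blocks without hubs and the light links. Every optimal forest connects each block of $\mathcal B$ to a hub. It therefore contains at least $|\mathcal B|$ links that meet $\mathcal B$. Consequently
\[
\sum_{B\in\mathcal B}\omega(B)\ge|\mathcal B|,\qquad \omega(B):=y(\text{links from $B$ to hubs})+\tfrac12\,y(\text{light links at }B).
\]
If $|B|\ge3$, then $\omega(B)\le3\sigma-4<1$. If $B$ meets a light link, then $\omega(B)\le\sigma/2<1$ when $|B|=1$, and $\omega(B)\le\frac32(\sigma-1)<1$ when $|B|=2$.

Hence $\mathcal B$ is a single block, it has at most two vertices, and it meets no light link. Each of its vertices has a link to a hub, because $\omega(B)\ge1>\sigma-1$. So these vertices have $\alpha_i=t-h$. This completes the induction and proves the Claim.

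\smallskip
Suppose now that $\alpha$ takes a value $a\notin\mathcal A$. Put $\delta_i=\mathbf 1\{\alpha_i=a\}-\mathbf 1\{\alpha_i=1-a\}$. Then $\delta\ne0$, and $\alpha\pm\varepsilon\delta\in[0,h]^k$ for small $\varepsilon$.

Edges of level $1$ have $\delta_i+\delta_j=0$. At a level $t<1$, an optimal forest contains a maximal forest of the contracted multigraph. It thus contains a fixed number of links from each $2$-connected component of that multigraph, a bridge being its own component. By the Claim, $\delta_i+\delta_j$ is constant on each such component. So $\sum_{ij}(\delta_i+\delta_j)$, taken over the edges of a forest, is the same for all optimal forests.

It follows that $\varepsilon\mapsto\Phi(\alpha+\varepsilon\delta)$ is affine near $0$. It has a maximum at $0$, so it is constant there. This contradicts the extremality of $\alpha$. Hence $\alpha\in\mathcal A^k$.

For $\sigma=5/3$, take a limit point of such maximizers as $\sigma\uparrow5/3$. It is a maximizer, because $\Phi$ and $h$ are continuous in $\sigma$.
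\end{proof}

\section{Proofs for specific subgraphs}\label{sec:specific}

\subsection{The geometric phase and Hamiltonian patterns}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
By the minimax theorem, $\Delta(H)$ is the maximum of $\min_T\sum_{e\in T}a_e$ over all $\alpha\ge0$ with $\sum_i\alpha_i=1$. Hence
\[
\Phi(\alpha)\le1+(\Delta(H)-\sigma)\sum_i\alpha_i ,
\]
with equality for small multiples of a maximizing vector. If $\sigma\ge\Delta(H)$, then $f_H^*=1$, and $m_H=0$ exactly when $\sigma>\Delta(H)$. Theorem \ref{thm:lln} then applies. If $\sigma<\Delta(H)$, there is $\xi\in\cF$ with $f(\xi)>1$. By \eqref{eq:scale}, $f(t\xi)>1$ and $\rho(t\xi)>0$ for small $t>0$. So $g_H>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Let $\mathcal C$ be a Hamiltonian cycle of $H$. Removing an edge of highest level from $\mathcal C$ leaves a spanning tree. Also $\sum_i\alpha_i=\frac12\sum_{e\in\mathcal C}a_e$. Therefore
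\[
\Phi(\alpha)\le1+\Big(\frac{k-1}k-\frac\sigma2\Big)\sum_{e\in\mathcal C}\min(1,a_e)
=1+\Big(\frac{3-\tau}2-\frac1k\Big)\sum_{e\in\mathcal C}\min(1,a_e).
\]
Equality holds exactly when all edges of $\mathcal C$ have a common level $s\le1$ and no edge of $H$ has a lower level. In that case $b^\alpha\equiv s$.

The point $\alpha\equiv s/2$, $b\equiv s$ achieves equality, and it is feasible for both types of copies. By Theorem \ref{thm:lp}, $\cO$ therefore consists of the feasible equality cases with $\alpha\le h$ and
\[
s=0\ \text{ if }k<\tfrac2{3-\tau},\qquad s\in[0,1]\ \text{ if }k=\tfrac2{3-\tau},\qquad s=1\ \text{ if }k>\tfrac2{3-\tau}.
\]
Thus $f_H^*=\max(1,k(3-\tau)/2)$.

Fix $s>0$. If $k$ is odd, then $\alpha\equiv s/2$. If $k$ is even, then $\alpha$ takes values $a\ge s/2$ and $s-a$ on the two alternating classes of $\mathcal C$. Values $a>s/2$ are possible exactly when the lighter class is independent and, for induced copies, the heavier class is a clique. Any independent set of size $k/2$ is one of the alternating classes. So $m_H$ equals $0$, $1+\iota$ and $\iota$ in the three regimes.

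In the first two regimes $f_H^*=1$, and Theorem \ref{thm:lln} applies. In the third, $f_S=\sum_{i\in S}(1-\sigma\alpha_i)$ on $\cO$. So $\rho>0$ on $\cO$, except at the endpoints $a=h$ that are present when $\iota=1$. Theorem \ref{thm:lln} applies again.
\end{proof}

\subsection{Graphs with other optimal weights}
Let $H_0$ have vertices $o,p_1,p_2,p_3,q_1,q_2,q_3$. Its edges are $op_i$ and $p_iq_i$ for $i=1,2,3$, and the triangle $q_1q_2q_3$. Put $\vartheta=(\sigma-1)/2\in(0,\frac12)$ and
\[
y_{p_iq_i}=1,\qquad y_{q_iq_j}=\vartheta,\qquad y_{op_i}=1-\vartheta .
\]
In the graphs built from $H_0$ below, we put $y=1$ on pendant edges and $y=0$ on all other new edges. The $y$-degrees of $q_i$, $p_i$ and $o$ within $H_0$ are $\sigma$, $2-\vartheta$ and $3-3\vartheta$.

Contracting the edges $p_iq_i$ turns $H_0$ into $K_4$. On this $K_4$ the values of $y$ lie in $(0,1)$ and have sum $3$, and their sum on each triangle is less than $2$. So they form a relative interior point of the spanning tree polytope of $K_4$ \cite{Ed}. Hence $y\in\cY$. Moreover, if $y$ is $\alpha$-optimal, then all spanning trees of $K_4$ have the same total level, and therefore
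\begin{equation}\label{eq:six}
\text{the six edges $op_i$ and $q_iq_j$ have the same level.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(ii)]
Attach $k-7\ge1$ leaves to $o$. The coefficient $\deg_y(i)-\sigma$ in \eqref{eq:Gamma} is positive at $o$, zero at the $q_i$ and negative at the leaves. At the $p_i$ it equals $(5-3\sigma)/2<0$. So $\alpha$ maximizes $\Gamma(\cdot,y)$ on $[0,h]^k$ exactly when $\alpha_o=h$ and $\alpha$ vanishes at the $p_i$ and at the leaves.

If in addition $\alpha_{q_i}=h/2$ for all $i$, then $y$ is $\alpha$-optimal. Indeed, the edges $p_iq_i$ then have level $h/2$, and all other edges have level $h$. Thus we have found a saddle point.

Every maximizer of $\Phi$ therefore forms a saddle point with $y$. By \eqref{eq:six} it has $\alpha_{q_i}+\alpha_{q_j}=h$ for $i\ne j$, so it is the point just described. Finally, $0<h/2<1-h$ because $h<3/5$, and so $h/2\notin\mathcal A$.
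\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(iii)]
Add to $H_0$ the three edges $oq_i$ and three new vertices $o',o'',x$. Join $x$ to $o,o',o'',q_1,q_2,q_3$. Attach one leaf to each of $o,p_1,p_2,p_3$, four leaves to each of $o',o''$, and $k-22\ge8$ leaves to $x$. The excesses $\epsilon(i)=\deg_y(i)-\sigma$ are negative at the leaves, and
\[
\epsilon(q_i)=0,\qquad \epsilon(p_i)\in(\tfrac12,2),\qquad \epsilon(o)\in(\tfrac12,3),\qquad \epsilon(o')=\epsilon(o'')\in(2,3),\qquad \epsilon(x)>6 .
\]
Give the non-edge $p_ix$ the multiplier $\lambda_{p_ix}=\epsilon(p_i)$. The numbers $\epsilon(o),\epsilon(o'),\epsilon(o'')$ satisfy the strict triangle inequalities. So the three non-edges among $o,o',o''$ can be given positive multipliers whose sum at each of these vertices is its excess.

At a feasible point, every non-edge has $\alpha_i+\alpha_j\le1$. By \eqref{eq:fPhi},
\[
f(\alpha,b)\le\Phi(\alpha)\le\Gamma(\alpha,y)\le\Gamma(\alpha,y)+\sum\lambda_{ij}(1-\alpha_i-\alpha_j).
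\]
The right side is strictly increasing in $\alpha_x$ and strictly decreasing in the values at the leaves. It does not depend on the other variables. For $f$ to reach the maximum of the right side, we need $b=b^\alpha$, $\alpha=0$ at the leaves, and, using \eqref{eq:six},
\[
\alpha_x=h,\qquad \alpha_{p_i}=1-h,\qquad \alpha_o=\alpha_{o'}=\alpha_{o''}=\tfrac12,\qquad \alpha_{q_i}=\tfrac34-\tfrac h2 .
\]

It remains to check that this point is feasible and that $y$ is $\alpha$-optimal there. The six edges in \eqref{eq:six} have level $\frac32-h<1$. The edges $p_iq_i$ have a lower level, and the edges $oq_i$ have a higher one. Pendant edges have level below $1$, and the other edges at $x$ have level above $1$. So $y$ is $\alpha$-optimal.

Next we check \eqref{eq:extra}. It holds for a non-edge containing a leaf, since $b^\alpha_{ij}\ge\max(\alpha_i,\alpha_j)$ always. The non-edges $p_ip_j$ and $p_iq_j$ have $b^\alpha=\frac32-h$, which exceeds the sum of their two values of $\alpha$. All remaining non-edges have $b^\alpha=1$ and $\alpha_i+\alpha_j\le1$.

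So this point is the unique solution. Its value $\alpha_{q_i}$ lies strictly between $1-h$ and $\frac12$.
\end{proof}

\subsection{Two joined cycles}

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
Let the cycles be $(1,5,2,6)$ and $(3,7,4,8)$, joined by the edge $13$. Put $S_1=\{1,2\}$, $S_2=\{3,4\}$ and $S_0=S_1\cup S_2$. Let
\[
g=2(2\sigma-1)(2-\sigma),\qquad \theta=\frac{\sigma(2\sigma-3)}{\sigma-1}.
\]
The assumption $3/2<\sigma<(1+\sqrt5)/2$ is equivalent to $0<\theta<\sigma-1$.

\emph{Step 1: an inequality.} We show that on $\cF$
\begin{equation}\label{eq:key}
f\le g-(2\sigma-3)f_{S_0}.
\end{equation}
For $j\in\{5,6\}$, let $\Pi=\sum_{i=1,2}(b_{ij}-\alpha_i-\alpha_j)^+$. Since $\max(b_{1j},b_{2j})\ge b_{12}$, we have the two bounds
\[
\min(b_{1j},b_{2j})\le\min(\alpha_1,\alpha_2)+\alpha_j+\Pi,\qquad
\min(b_{1j},b_{2j})\le\alpha_1+\alpha_2+2\alpha_j+\Pi-b_{12}.
\]
Average them with weights $2-\sigma$ and $\sigma-1$. By \eqref{eq:M} and $\gamma>1$, adding the vertex $j$ increases the exponent by at most
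\[
\chi_1=\min(\alpha_1,\alpha_2)+(\sigma-1)\big(\max(\alpha_1,\alpha_2)-b_{12}\big).
\]
Define $\chi_2$ in the same way from $3$ and $4$. Then $f\le f_{S_0}+2\chi_1+2\chi_2$.

Using the tree with edges $12,13,34$, and the inequality $\min(1,a)\le1-\theta+\theta a$, we get
\[
f_{S_0}\le2-\theta+b_{12}+b_{34}+\theta(\alpha_1+\alpha_3)-\sigma\sum_{i\le4}\alpha_i .
\]
Therefore $(\sigma-1)f_{S_0}+\chi_1+\chi_2\le(\sigma-1)(2-\theta)+\Psi(\alpha_1,\alpha_2)+\Psi(\alpha_3,\alpha_4)$, where
\begin{align*}
\Psi(a,a')&=\min(a,a')+(\sigma-1)\big(\max(a,a')-\sigma(a+a')+\theta a\big)\\
&=-(\sigma-1)(\sigma-1-\theta)(a-a')^+-(\sigma-1)^2(a'-a)^+\le0 .
\end{align*}
Since $(\sigma-1)(2-\theta)=g/2$, this proves \eqref{eq:key}.

Tracing the equality cases shows that equality holds exactly on the following polytope $Q\subset\cF$. The function $b$ is constant on the pairs within each cycle and equals $1$ between the cycles, and
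\[
\alpha_1=\alpha_2,\qquad \alpha_3=\alpha_4=1-\alpha_1,\qquad \alpha_5=\alpha_6=b_{12}-\alpha_1,\qquad \alpha_7=\alpha_8=b_{34}-\alpha_3 .
\]
On $Q$ we have $f_{S_1}=1+b_{12}-2\sigma\alpha_1$, $f_{S_2}=1+b_{34}-2\sigma\alpha_3$ and $f_{S_0}=f_{S_1}+f_{S_2}$. At the point $\alpha_1=b_{12}=b_{34}=\frac12$ of $Q$, we get $f=g+(2\sigma-3)^2$. This is the stated bound on $f_H^*$.

\emph{Step 2: the solutions of \eqref{eq:P2}.} Let $\mathcal I=Q\cap\{f_{S_1}=f_{S_2}=0\}$. This is the segment on which $\alpha_1$ and $\alpha_3=1-\alpha_1$ are both at least $1/(2\sigma-1)$. It is nondegenerate because $\sigma>3/2$. On it $b_{12},b_{34}<1$, because $2\sigma^2-4\sigma+1<0$.

On $\mathcal I$, each $f_S$ is the sum of the contributions of the two cycles. A nonempty subset $S$ of the first cycle has $f_S=1-b_{12}+\sum_{i\in S}(b_{12}-\sigma\alpha_i)$. The summands equal $-(1-b_{12})/2$ for $i=1,2$, and $\frac12-(\sigma-\frac32)b_{12}>0$ for $i=5,6$. The second cycle is symmetric. Hence $f_S>0$ on $\mathcal I$ for every nonempty $S$ other than $S_0,S_1,S_2$. By \eqref{eq:key}, $g_H=g$ and the set of solutions of \eqref{eq:P2} is $\mathcal I$.

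\emph{Step 3: the recursion of Lemma \ref{lem:fixed}.} A cell that meets $\mathcal I$ in at most one point has $a_P=O(n^g)$. At least one cell contains a nondegenerate subsegment of $\mathcal I$, and we let $P$ be any such cell. Each affine form used to define $\cF$ or the cells either vanishes on $Q$ or is not identically zero on $\mathcal I$. So $P$ contains a neighbourhood in $Q$ of some point of $\mathcal I$.

Suppose that $\bc=O(L_2)$ and $c_{S_0}=c_{S_1}=c_{S_2}=c$. The other constraints in \eqref{eq:LPc} are slack near $L\mathcal I$. By \eqref{eq:key},
\[
\ell^*(\bc)=gL+(2\sigma-3)c,\qquad F(\bc)\subseteq LQ\cap\{\ell_{S_1}+\ell_{S_2}=-c\}.
\]
In the coordinates $(u_1,\ell_{S_1})$ of this plane, $F(\bc)$ lies in $[0,L]\times[-c,0]$. It also contains the product of $[-c,0]$ with an interval of length $\asymp L$. The projections $\pi_{S_0}$, $\pi_{S_1}$ and $\pi_{S_2}$ are injective on the plane. Hence
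\[
\sv_S(F(\bc))\asymp L(1+c)\qquad\text{for }S\in\{S_0,S_1,S_2,[8]\}.
\]
The recursion therefore gives $c=0$, then $c=L_2$, and then $c=L_2+L_3$, after which $c$ no longer changes. We conclude that
\[
a_P=\exp\big(gL+(2\sigma-2)(L_2+L_3)\big)=n^{g}(\log n\,\log\log n)^{2\tau-4}.
\]
The proof of Theorem \ref{thm:order} shows that this is the order of $\Nsub(H)$.
\end{proof}

\end{document}
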